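\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{axM}{Axiom M}
\newtheorem*{axI}{Axiom I}

\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sle}{\sqsubseteq}

\begin{document}

\title[Stable Bifinite Domains]{Stable Bifinite Domains as a Largest Cartesian Closed Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable domain is a poset with pullbacks, and the way in which its compact
elements generate one another is recorded by composites of spans. Using the
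vertices of these composites, we show that every
cartesian closed full subcategory of $\omega$-algebraic meet cpos and stable
maps consists of stable bifinite domains.

This is the stable analogue of Smyth's theorem, and it answers a question of
Amadio and Curien.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Stable domain theory goes back to Berry \cite{Berry}, who used it to
approximate sequential computation. Two elements of a poset are called
\emph{compatible} if they have a common upper bound. A \emph{meet cpo} is a
poset with a least element and directed joins, in which compatible pairs have
meets and these meets distribute over directed joins. A map is \emph{stable}%
\footnote{Such maps are called conditionally multiplicative in \cite{AC}.}
if it preserves directed joins and meets of compatible pairs. Meet cpos and
stable maps form a cartesian closed category \cite[Chapter 12]{AC}. The
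exponential $[D\to E]$ is the set of stable maps under the \emph{stable order}
\[
f\sle g\quad\Longleftrightarrow\quad
f(a)=f(a')\wedge g(a)\ \text{ whenever }a\le a',
\]
and its directed joins and compatible meets are computed pointwise.

For the purposes of computation one asks that $D$ be
\emph{$\omega$-algebraic}, meaning that its set $K(D)$ of compact elements is
countable and that every element is a directed join of compact ones.
Exponentials do not preserve this property, and so one looks for the largest
class on which they do. For Scott continuous maps the answer is the class of
bifinite domains, by a theorem of Smyth \cite{Smyth}.

The stable counterpart of this class was introduced by Amadio \cite{Amadio}
and Droste \cite{Droste}. A meet cpo is \emph{stable bifinite} if its identity
is the join of an increasing sequence of stable maps $p\sle\id$ with finite
image. These domains are $\omega$-algebraic and form a cartesian closed
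category. Amadio asked in 1991 whether it is the largest cartesian closed full
subcategory of $\omega$-algebraic meet cpos, and the question is posed again
by Amadio and Curien in \cite[Chapter 12]{AC}.

The known results fall into two groups. If attention is restricted to bounded
complete domains, then Zhang \cite{Zhang} showed that the dI-domains form the
largest such category. Without this restriction, two necessary conditions are
known for an object of a cartesian closed full subcategory. The first is due
to Amadio \cite{Amadio} and the second to Zhang and Jiang \cite{ZJ}.

\begin{axM}
Any two compact elements have finitely many minimal upper bounds.
\end{axM}

\begin{axI}
Every compact element has finitely many elements below it.
\end{axI}

Stable bifiniteness asks for more. Starting from a finite set of compact
elements, and alternately adding minimal upper bounds and smaller elements,
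one must reach only finitely many elements altogether. The axioms say that
each round of this process is finite, but not that the process stops.

For example, order the symbols $p_1,p_2,\dots$ by putting $p_i<p_j$ when
$j\ge i+2$, and embed them in the lattice of finite down-sets. For each $n$
adjoin a maximal element $z_n$ immediately above $p_{n+1}$ and $p_{n+2}$. The
ideal completion satisfies both axioms. However $z_n$ is a minimal upper bound
of $p_n$ and $p_{n+1}$, so that $p_1$ and $p_2$ generate every $p_n$. To
exclude all behaviour of this kind is the step left open in \cite{ZJ}, and to
our knowledge it has remained open since.

Our approach starts from the observation that a meet cpo is a category with
pullbacks. Suppose an element $y_0$ has been generated because it lies below a
minimal upper bound $z_0$ of some earlier elements. Choose one of these, say
$y_1$, and continue backwards in the same way. The result is a string of spans
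\[
\xymatrix@R=1em@C=1.5em{
 & y_1\ar[ld]\ar[rd] & & y_2\ar[ld]\ar[rd] & & y_r\ar[ld]\ar[rd]\\
z_0 & & z_1 & & \cdots & & z_r
}
\]
whose composite has vertex $y_1\wedge\dots\wedge y_r$.

Walker \cite{Walker} singled out the factorization of a span $(s,t)$ as
$(s,1)$ followed by $(1,t)$, calling it the \emph{initial generic}
factorization. He showed that its universal property characterizes
bicategories of spans among the generic bicategories of \cite{WalkerGeneric}.
For the string above the corresponding factorization consists of
restriction to the vertex followed by inclusion of the vertex. Thus, however
long the string is, its two ends communicate only through the vertex. When two
consecutive stretches of a string have the same vertex, data transported from
the two ends can be glued there, and so can be prescribed independently.

We use this independence to copy the generation process of a domain into the
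arguments of step functions. If the process does not stop, then finitely many
step functions of a suitable higher type generate infinitely many atoms, which
contradicts Axiom I one type further up. It follows that the question of
Amadio and Curien has an affirmative answer (Theorem \ref{main}).

\section{Characterizing stable bifinite domains}

The proof is by contradiction. After recording generation by means of trees,
we describe how a branch may be cut, and what this implies for step functions.
A counterexample is then shown to contain a special infinite chain, and a
second use of cuts rules out such a chain. We abbreviate ``minimal upper
bound'' to \emph{mub}.

\subsection{Preliminaries}

Here we pass to a class of domains closed under retracts, and extract the
finiteness property that will be contradicted. The one substantial result that
we quote is the following.

\begin{thm}[Zhang and Jiang \cite{ZJ}]\label{zj}
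Let $D$ be an $\omega$-algebraic meet cpo such that all iterated stable
function spaces built from $D$ are $\omega$-algebraic. Then $D$ satisfies
Axiom I.
\end{thm}

By a \emph{domain} we will mean an $\omega$-algebraic meet cpo satisfying
Axiom I. In a domain an element $z$ is compact if and only if $\dn z$ is
finite. In that case $\dn z$ is a lattice, and $z$ is a mub of a finite set
exactly when it is the join of that set in $\dn z$. A mub of finitely many
compact elements is compact. We write $\OO$ for the domain $\{0<1\}$.

\begin{lem}\label{class}
Let $D$ have more than one element and belong to a cartesian closed full
subcategory of $\omega$-algebraic meet cpos. Then $D$ and $\OO$ belong to a
class $\C$ of domains which is closed under finite products, stable function
spaces and stable retracts.
\end{lem}

\begin{proof}
Any compact element other than $\bot$ exhibits $\OO$ as a retract of $D$.
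Consider the comparison map from a product in the subcategory to the usual
product. It induces a bijection on maps out of $D$, hence on maps out of the
retracts $1$ and $\OO$, and so it is an order isomorphism. The same argument
then applies to exponentials, as in \cite{Smyth}. By Theorem \ref{zj} every
object of the subcategory is a domain.

Let $\C$ consist of the stable retracts of these objects. It has the stated
closure properties, and it remains to see that the image of a stable
idempotent $\rho$ on a domain is a domain (compare \cite{Berardi}). The image
is closed under directed joins and compatible meets, and has least element
$\rho(\bot)$.

Let $y=\rho(y)$ and let $k\le y$ be compact. By continuity, stability and
Axiom I there is a least $k'\le y$ with $k\le\rho(k')$, and it is compact.
Since $k\le\rho(\rho(k'))$ we have $k'\le\rho(k')$. Hence $\rho(k')$ is
compact in the image, and $y$ is the directed join of such elements. Finally
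any fixed point $y'\le\rho(k')$ equals $\rho(y'\wedge k')$, so there are only
finitely many of them.
\end{proof}

We fix such a class $\C$ from now on. For $Y\in\C$, call a subset
$P\subseteq K(Y)$ \emph{closed} if it is nonempty, downward closed, and
contains every mub of any two of its elements. We say that $Y$ is
\emph{finitely generated} if $K(Y)$ is the closure of a finite set.

A closed set $P$ determines a stable idempotent $p\sle\id$, given by
$p(a)=\bigvee(P\cap\dn a)$. Its image is a downward closed subset of $Y$ whose
compact elements are those of $P$, and we denote this image by $P$ also. For
compact $s$ the set $\up s$ is a retract as well, by the map sending all
elements outside $\up s$ to $s$. Thus $P$ and $\up s$ belong to $\C$. In both,
compatible meets and mubs of nonempty finite sets are the same as in $Y$.

Part (1) below is Axiom M, with the counting argument of
\cite{Smyth,Amadio}.

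\begin{lem}\label{finite}
Let $Y\in\C$.
\begin{enumerate}
\item Any two compact elements of $Y$ have finitely many mubs.
\item A finitely generated closed subset of $K(Y)$ has only finitely many
closed subsets.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $a$ and $b$ have infinitely many mubs $m_0,m_1,\dots$. Each upper
bound of $a$ and $b$ lies above exactly one of them. For
$\pi\colon\mathbb{N}\to\{0,1\}$ let $f_\pi$ send $\up m_i$ to $m_{\pi(i)}$, the
rest of $\up a$ to $a$, the rest of $\up b$ to $b$, and everything else to
$a\wedge b$. Then $f_\pi$ is stable, and it is a mub of the maps
$f_\pi(-)\wedge a$ and $f_\pi(-)\wedge b$. These two maps do not depend on
$\pi$, and they are compact, having finitely many maps below them. So
$[Y\to Y]$ has uncountably many compact elements, a contradiction.

(2) Let $P$ be generated by a finite set $X$, with idempotent $p$. Distinct
closed subsets of $P$ give distinct elements below $p$ in the domain
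$[Y\to Y]$, so it suffices to show that $p$ is compact. If $p$ is below a
directed join $\bigvee f_i$, then $p=\bigvee(p\wedge f_i)$, and some
$h=p\wedge f_i$ fixes $X$. As $h\sle\id$, the compact fixed points of $h$ form
a closed set. Hence $h$ fixes $P$, and so $p=h\sle f_i$.
\end{proof}

Call a compact element of $Y$ a \emph{generator} if its closure is $K(Y)$.
Call $Y$ \emph{minimal} if $K(Y)$ is infinite and all but finitely many of its
elements are generators.

\begin{cor}\label{minimal}
Every infinite finitely generated closed set in a domain of $\C$ has a closed
subset which is minimal.
\end{cor}

\begin{proof}
By Lemma \ref{finite} we may choose an infinite closed subset whose proper
closed subsets are finite, and there are finitely many of the latter. Any
element outside their union is a generator.
\end{proof}

\subsection{Closed sets of pairs are generated along trees}

A \emph{pair} in $Y\in\C$ will mean a compact element of $[\OO\to Y]$, that
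is, a pair $(x,y)$ of compact elements with $x\le y$. It is \emph{constant} if
$x=y$, and a \emph{cover} if $x<y$ with nothing strictly in between. The pairs
below $(x,y)$ are the pairs $(x\wedge q,q)$ with $q\le y$. Hence $(x,y)$ is a
mub of such pairs exactly when $y$ is a mub of their second components.

For a set $E$ of pairs, let $\langle E\rangle$ be the closed set generated by
$E$ together with all constant pairs. Generation of this kind is a variant of
weak projectivity of intervals in a lattice \cite{Dilworth}.

\begin{lem}\label{pairs}
If $Y\in\C$ is finitely generated, then there are only finitely many closed
sets of pairs in $Y$. In particular every set $E$ of pairs has a finite subset
$E_0$ with $\langle E_0\rangle=\langle E\rangle$.
\end{lem}

\begin{proof}
Let $X$ be a finite set generating $Y$, and let $Q$ be the closure of the
finitely many pairs $(x,y)$ with $y\in X$. Consider the set of those $y$ for
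which $Q$ contains every pair $(x,y)$. It is downward closed, because
$(x,y)\sle(x,y')$ when $x\le y\le y'$. It is closed under mubs, because
$(x,z)$ is a mub of $(x\wedge y,y)$ and $(x\wedge y',y')$ when $z$ is a mub of
$y$ and $y'$. So $Q$ contains all pairs, and Lemma \ref{finite} applies to
$[\OO\to Y]$.
\end{proof}

A \emph{tree in $Y$} is a finite rooted tree with at least two nodes, each
node $t$ carrying compact elements $y_t\le z_t$. We require that
$z_\ell=y_\ell$ at a leaf $\ell$, and that at any other node $z_t$ be a mub of
the elements $y_c$, where $c$ runs over the children of $t$. The root is
denoted by $o$.

A \emph{section} of the tree is a family of elements $u_t\le z_t$ such that
\[
u_t\wedge y_c=u_c\wedge y_c\qquad\text{whenever $c$ is a child of $t$.}
\]
Its \emph{root value} is $u_o\wedge y_o$. Sections are closed under nodewise
meets and $z$ is the greatest section, so they form a finite lattice. By
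induction from the leaves, $z$ is the only section with $u_\ell=y_\ell$ at
every leaf.

A \emph{derivation} of a pair $(x,y)$ is a tree with $y_o=y$ together with a
section $u$ of root value $x$. A leaf is \emph{live} if $u_\ell\ne y_\ell$. The
derivation is \emph{from $E$} if $(u_\ell,y_\ell)\in E$ at every live leaf. We
may \emph{graft} a derivation of $(u_\ell,y_\ell)$ onto a leaf $\ell$, by
putting its root in place of $\ell$.

\begin{lem}\label{trees}
Every pair in $\langle E\rangle$ has a derivation from $E$. If $b$ is a
generator of $Y$, then for every compact $y$ there is a tree with $y_o=y$ and
with $y_\ell=b$ at every leaf.
\end{lem}

\begin{proof}
Trees with two nodes derive the constant pairs and the pairs of $E$. The
derivable pairs are downward closed, as one may decrease $y_o$. They are
closed under mubs, as one may place two derivations under a new root. The
second claim is proved in the same way.
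\end{proof}

\subsection{Branches can be cut at a repeated vertex}

In a tree, the edge from a node $t$ to its child $c$ carries the span
$z_t\leftarrow y_c\rightarrow z_c$. By a \emph{subtree} we mean a nonempty
connected set $S$ of nodes. Put $z(S)=z_t$ if $S=\{t\}$, and otherwise let
$z(S)$ be the meet of the vertices $y_c$ of the spans on the edges of $S$.
This meet exists, since it may be formed one adjacent edge at a time.

Every section $u$ satisfies
\begin{equation}\label{transport}
u_t\wedge z(S)=u_{t'}\wedge z(S)\qquad\text{for all }t,t'\in S,
\end{equation}
as is clear for adjacent nodes. When $S$ is the path from $t$ to $t'$ we write
$z[t,t']$ for $z(S)$. This is the vertex of the composite span from $z_t$ to
$z_{t'}$, and restriction to it has the following
universal property.

\begin{lem}\label{least}
For a node $t$ and an element $\alpha\le z_t$, the family
$t'\mapsto\alpha\wedge z[t,t']$ is the least section whose component at $t$
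is above $\alpha$.
\end{lem}

\begin{proof}
The paths from $t$ to the two ends of an edge differ by that edge, so the
family is a section. It is least by \eqref{transport}.
\end{proof}

If $i$ is an ancestor of $j$, put $y[i,j]=y_i\wedge z[i,j]$. This is the meet
of the $y_t$ over all nodes $t$ of the path from $i$ to $j$. In a derivation
with section $u$, a \emph{cut} for a leaf $\ell$ consists of a proper ancestor
$j$ of $\ell$ and a proper ancestor $i$ of $j$ such that
\[
y[i,j]=y[j,\ell]\le u_i .
\]
We call this common element $\tau$ the \emph{vertex} of the cut. A cut allows
us to change a section at $\ell$ without changing its root value.

\begin{lem}\label{cut}
Let a derivation of $(x,y)$, with section $u$, have a cut for $\ell$ with
vertex $\tau$. Then $\tau\le u_\ell$, and there are sections $v^\sigma$, for
$\tau\le\sigma\le y_\ell$, such that
\begin{enumerate}
\item $v^\sigma$ has root value $x$, and $v^\sigma_\ell=\sigma$;
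\item $v^\sigma\wedge v^{\sigma'}=v^{\sigma\wedge\sigma'}$ and
$u\wedge v^\sigma=v^{u_\ell\wedge\sigma}$;
\item every section $w\ge v^\tau$ with $w_\ell\ge\sigma$ satisfies
$w\ge v^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\tau\le u_i\wedge z[i,\ell]\le u_\ell$ by \eqref{transport}. Counting
each node among its own descendants, define
\[
v^\sigma_t=
\begin{cases}
\sigma\wedge z[\ell,t] & \text{if $t$ is a descendant of $j$,}\\
u_i\wedge y_i\wedge z[i,t] & \text{if $t$ is a descendant of $i$ but not of $j$,}\\
u_t & \text{otherwise.}
\end{cases}
\]
The section condition holds within each of the three regions, by Lemma
\ref{least} for the first two. Since $v^\sigma_i=u_i\wedge y_i$, it holds on
the edge joining $i$ to its parent if there is one, and the root value is $x$.
On the edge joining $j$ to its parent it reads
\[
u_i\wedge y[i,j]=\sigma\wedge y[j,\ell],
\]
and both sides equal $\tau$. This proves (1).

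Outside the first region $v^\sigma_t$ does not depend on $\sigma$, and it lies
below $u_t$ by \eqref{transport}. Inside that region we have
$w_t\wedge z[\ell,t]=w_\ell\wedge z[\ell,t]$ for every section $w$, again by
\eqref{transport}. Claims (2) and (3) follow.
\end{proof}

\subsection{Derivations with cuts make covers rich}

From here until Subsection \ref{last} we assume that $\C$ contains a minimal
domain $A$, and work towards a contradiction.

For $\gamma\in K(A)$ and a pair $\omega=(x,y)$ in $Y\in\C$, the \emph{step
function} $[\gamma;\omega]=[\gamma;x,y]$ is the stable map $A\to Y$ equal to
$y$ on $\up\gamma$ and to $x$ elsewhere. A map below it in the stable order is
determined by its value at $\gamma$, so step functions are compact. Constant
maps with compact value are step functions.

If two stable maps $f,f'$ take values in a common lattice $\dn z$, we write
$f\cdot f'$ for their pointwise meet, which is stable. When $f'$ is constant
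at $q$ we write $f\cdot q$.

\begin{lem}\label{two}
Let $\gamma,\delta\in K(A)$ be compatible, let $z\in K(Y)$ and $u,v\le z$, and
put $f=[\gamma;u,z]\cdot[\delta;v,z]$. Then $q\mapsto f\cdot q$ is a monotone
map $\dn z\to[A\to Y]$. If $r$ is the join of $q$ and $q'$ in $\dn z$, then
$f\cdot r$ is a mub of $f\cdot q$ and $f\cdot q'$.
\end{lem}

\begin{proof}
Monotonicity is immediate from the definition of the stable order. Let
$h\sle f\cdot r$ be above $f\cdot q$ and $f\cdot q'$, and let $a\in A$. Take
$a_0$ to be $a$, $\gamma$, $\delta$ or $\bot$, according as $a$ lies above
both of $\gamma$ and $\delta$, only $\gamma$, only $\delta$, or neither. Then
$a_0\le a$ and $f(a_0)=f(a)$. Some $a_1\ge a_0$ lies above both $\gamma$ and
$\delta$, and there $h(a_1)=r$. Hence
\[
h(a)\ge h(a_0)=h(a_1)\wedge f(a_0)\wedge r=f(a)\wedge r,
\]
so that $h=f\cdot r$.
\end{proof}

\begin{cor}\label{section}
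Let $P$ be a closed subset of $K([A\to Y])$.
\begin{enumerate}
\item For each $\gamma\in K(A)$, the pairs $\omega$ with
$[\gamma;\omega]\in P$ form a closed set.
\item Let $u,v$ be sections of a tree in $Y$, let $\gamma,\delta\in K(A)$ be
compatible, and put $f_t=[\gamma;u_t,z_t]\cdot[\delta;v_t,z_t]$. Then there is
a section $\kappa$ such that, for all $q\le z_t$, we have $f_t\cdot q\in P$ if
and only if $q\le\kappa_t$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) use Lemma \ref{two} with $\gamma=\delta$ and $u=v$, noting that
$[\gamma;u,z]\cdot q=[\gamma;u\wedge q,q]$. For (2), the same lemma shows that
the $q\le z_t$ with $f_t\cdot q\in P$ form an ideal $\dn\kappa_t$ of the finite
lattice $\dn z_t$. If $c$ is a child of $t$ then $f_t\cdot y_c=f_c\cdot y_c$,
and so $\kappa_t\wedge y_c=\kappa_c\wedge y_c$.
\end{proof}

Call a pair $\omega$ \emph{rich} in $Y$ if the closure of some finite set of
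step functions $A\to Y$ contains $[\gamma;\omega]$ for every $\gamma\in K(A)$.
The second half of the next lemma is the source of our contradictions.

\begin{lem}\label{poor}
For $Y\in\C$, the rich pairs form a closed set containing the constant pairs.
No pair $(\bot,y)$ with $y\ne\bot$ is rich.
\end{lem}

\begin{proof}
The first claim follows from Corollary \ref{section}(1), by taking unions of
finite sets of step functions. If $(\bot,y)$ is rich, then so is $(\bot,b)$
for an atom $b\le y$. The maps $[\gamma;\bot,b]$ are then infinitely many
atoms in one finitely generated closed set. Each atom forms a closed set
together with $\bot$, contradicting Lemma \ref{finite}.
\end{proof}

We now show that a set of covers is rich if it reproduces itself by
derivations with cuts. The choice of the family $a$ in the proof imitates the
minimal join covers of lattice theory \cite{FJN}.

\begin{prop}\label{rich}
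Let $Y\in\C$ be finitely generated, let $s\in K(Y)$, and let $E'\subseteq E$
be sets of covers in $\up s$ such that $E\subseteq\langle E'\rangle$ in $Y$.
Suppose each cover in $E'$ has a derivation in $\up s$ in which
\begin{enumerate}
\item every live leaf has a cut;
\item for every leaf $\ell$, all covers in the interval from $s$ to $y_\ell$
belong to $E$.
\end{enumerate}
Then every cover in $E$ is rich in $Y$.
\end{prop}

\begin{proof}
Choose a generator $\gamma_0$ of $A$, and by Lemma \ref{pairs} a finite
$E_0\subseteq E$ with $\langle E_0\rangle=\langle E\rangle$. Let $P$ be the
closure of the maps $[\gamma_0;e]$ with $e\in E_0$, together with the constant
maps at a finite generating set of $Y$. By Corollary \ref{section}(1), $P$
contains every constant map with compact value. Put
\[
G=\{\gamma\in K(A):[\gamma;e]\in P\text{ for all }e\in E\}.
\]
By the same corollary $\gamma_0\in G$, and membership of $G$ may be tested on
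$E'$ alone. It suffices to show that $G$ is closed, since then $G=K(A)$.

Fix $e=(x,y)\in E'$ with a derivation as in the statement. All sections in
this proof take values in $\up s$. For a family $a=(a_\ell)$ indexed by the
leaves, with $s\le a_\ell\le y_\ell$, let $\bar a$ be the least section with
root value at least $x$ and with $\bar a_\ell\ge a_\ell$ for all $\ell$. Its
root value is either $x$ or $y$, and it is $y$ if every $a_\ell=y_\ell$.
Choose a minimal family $a$ for which it is $y$.

For each leaf $\ell$ there is a section with root value $x$ and with component
$y_\ell$ at $\ell$. This is $v^{y_\ell}$ of Lemma \ref{cut} if $\ell$ is live,
and the section of the derivation otherwise. It follows that $a_\ell\ne s$ for
at least two leaves $\ell_1,\ell_2$.

For $i=1,2$ choose a cover $e_i=(b_i,a_{\ell_i})$ with $b_i\ge s$, so that
$e_i\in E$. Let $u^i$ be the section obtained as above from the family in
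which $a_{\ell_i}$ is replaced by $b_i$. By minimality of $a$,
\[
u^i\text{ has root value }x,\qquad
u^i_{\ell_i}\wedge a_{\ell_i}=b_i,\qquad
u^i_\ell\ge a_\ell\ \text{ for }\ell\ne\ell_i.
\]

We will apply Corollary \ref{section}(2) to sections lying above
$u^0=u^1\wedge u^2$. In every such application the maps $f_t\cdot u^0_t$ are
constant, so that $\kappa\ge u^0$. Comparing $\kappa$ with $\bar a$ therefore
gives
\begin{equation}\label{forward}
f_{\ell_1}\cdot a_{\ell_1}\in P\ \text{ and }\ f_{\ell_2}\cdot a_{\ell_2}\in P
\quad\Longrightarrow\quad f_o\cdot y\in P .
\end{equation}

\emph{Closure under mubs.} Let $\mu$ be a mub of $\gamma,\delta\in G$, and take
$f_t=[\gamma;u^1_t,z_t]\cdot[\delta;u^2_t,z_t]$. The two maps on the left of
\eqref{forward} are $[\gamma;e_1]$ and $[\delta;e_2]$. Hence
$[\gamma;e]\cdot[\delta;e]\in P$. Any upper bound of $\gamma$ and $\delta$
which is compatible with $\mu$ lies above $\mu$, and it follows that
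$[\mu;e]\sle[\gamma;e]\cdot[\delta;e]$. Thus $[\mu;e]\in P$.

\emph{Downward closure.} Let $\gamma\le\delta$ with $\delta\in G$, and let $w$
be the least section above $u^0$ with root value $y$.

Suppose first that $w_{\ell_i}\not\ge a_{\ell_i}$ for both $i$, so that
$w_{\ell_i}\wedge a_{\ell_i}=b_i$. Take
$f_t=[\gamma;u^0_t,z_t]\cdot[\delta;w_t,z_t]$. The maps on the left of
\eqref{forward} are $[\delta;e_1]$ and $[\delta;e_2]$, and the map on the right
is $[\gamma;e]$. So $[\gamma;e]\in P$.

Otherwise we may assume $w_{\ell_1}\ge a_{\ell_1}$. Take
$f_t=[\gamma;u^1_t,z_t]\cdot[\delta;u^2_t,z_t]$. Now
$f_o\cdot y=[\delta;e]$ lies in $P$, so $\kappa$ has root value $y$ and hence
$\kappa\ge w$. Consequently $[\gamma;e_1]=f_{\ell_1}\cdot a_{\ell_1}$ lies in
$P$. Applying \eqref{forward} to the maps $f_t=[\gamma;u^1_t,z_t]$, for which
$f_{\ell_2}\cdot a_{\ell_2}$ is constant, we again obtain $[\gamma;e]\in P$.
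\end{proof}

\subsection{A minimal domain contains a spine}

If the generators of a minimal domain have no common lower bound other than
$\bot$, then cuts are easy to produce, and this leads at once to a
contradiction.

\begin{lem}\label{atom}
In a minimal domain $Y\in\C$, some atom lies below every generator.
\end{lem}

\begin{proof}
Suppose not. A generator has finitely many atoms below it, so there are
generators $b_1,\dots,b_r$ whose only common lower bound is $\bot$.

Let $(x,y)$ be a cover. By Lemma \ref{trees} there is a tree with $y_o=y$ and
with $b_1$ at every leaf. Graft onto each leaf a tree with $b_2$ at every
leaf, and continue in this way until the list $b_1,\dots,b_r$ has been run
through twice. Equip the result with the least section of root value $x$.

For a leaf $\ell$, let $j$ be its ancestor at the end of the first run. Then
$y[o,j]=\bot=y[j,\ell]$, so $\ell$ has a cut. Proposition \ref{rich}, with
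$s=\bot$ and with $E=E'$ the set of all covers, shows that every cover is
rich. This contradicts Lemma \ref{poor}.
\end{proof}

\begin{cor}\label{spine}
There are compact elements $\bot=s_0<s_1<\cdots$ of $A$, and minimal domains
$A=D_0\supseteq D_1\supseteq\cdots$, such that $K(D_n)$ is a closed subset of
$K(\up s_n)$.
\end{cor}

\begin{proof}
Given $D_n$, let $s=s_{n+1}$ be an atom of $D_n$ as in Lemma \ref{atom}. The
set $W=K(D_n)\setminus\up s$ is finite. Let $Q$ be the closed subset of
$K(\up s)$ generated by one generator of $D_n$, together with the mubs of $s$
and $b$ for all $b\in W$. Then $Q\subseteq K(D_n)$, and $Q$ is finitely
generated by Lemma \ref{finite}(1).

The set $Q\cup W$ is downward closed in $D_n$. Let $m\notin W$ be a mub of
$b,b'\in Q\cup W$. The joins $s\vee b$ and $s\vee b'$, formed in $\dn m$, lie
in $Q$ and have $m$ as a mub, so $m\in Q$. Thus $Q\cup W$ is closed in $D_n$.
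As it contains a generator, it is all of $K(D_n)$. Therefore $Q$ is infinite,
and Corollary \ref{minimal} provides $D_{n+1}$.
\end{proof}

We call the chain $(s_n)$ the \emph{spine}.

\subsection{Covers high on the spine are rich}

Let $E_n$ be the set of covers $(x,y)$ such that $s_n\le x$ and $y\le s_m$ for
some $m$. These sets are nonempty and decrease with $n$, and $E_n$ consists of
covers in $D_n$. By Lemma \ref{pairs}, for each $n$ there is an $n^+\ge n$
such that
\begin{equation}\label{recur}
\langle E_k\rangle=\langle E_{n^+}\rangle\ \text{ in }D_n
\qquad\text{for all }k\ge n^+ .
\end{equation}
A derivation may therefore travel down and up the spine as often as we please.
Ramsey's theorem then produces cuts, just as it produces idempotent factors of
long words over a finite semigroup.

\begin{lem}\label{ramsey}
For each $n$ there is an $N\ge n^+$ with the following property. For every
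$k\ge N$, every cover $e\in E_{n^+}$ has a derivation in $D_n$ from $E_k$ in
which each live leaf has a cut with vertex below $s_N$.
\end{lem}

\begin{proof}
We work in $D_n$. Choose a finite $L\subseteq E_{n^+}$ with
$\langle L\rangle=\langle E_{n^+}\rangle$, and then $N\ge n^+$ such that
$y\le s_N$ for all $(x,y)\in L$. Given $k\ge N$, use \eqref{recur} to choose a
finite $H\subseteq E_k$ with $\langle H\rangle=\langle L\rangle$.

For each cover in $H\cup\{e\}$ take a derivation from $L$, and graft
derivations from $H$ onto its live leaves. Call the result the \emph{block} of
that cover. In a block, every path from the root to a live leaf contains a
node $t$ with $y_t\le s_N$.

Start with the block of $e$, and repeatedly graft blocks onto live leaves.
Call a node a \emph{junction} if it arose as a live leaf of a block. We stop
grafting at a junction $\ell$ as soon as its branch contains earlier junctions
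$i$ and $j$, in this order, with $y[i,j]=y[j,\ell]$.

For any two junctions $i,j$ on a branch, $y[i,j]$ belongs to the finite set
$\dn s_N$. Colour the pairs of junctions on a branch by these elements. By
Ramsey's theorem, a branch with enough junctions contains a monochromatic
triangle. So the number of junctions on a branch is bounded, and the process
ends with a finite derivation of $e$ from $H$. At each live leaf $\ell$ the
junctions $i$ and $j$ form a cut, since $y[i,j]\le s_N\le s_k\le u_i$.
\end{proof}

\begin{cor}\label{high}
For each $n$, every cover in $E_{n^+}$ is rich in $D_n$.
\end{cor}

\begin{proof}
Put $m=n^+$. We apply Proposition \ref{rich} with $Y=D_n$, $s=s_m$, $E=E_m$ and
$E'=E_{m^+}$. The inclusion $E\subseteq\langle E'\rangle$ holds by
\eqref{recur}.

By Lemma \ref{ramsey}, each cover in $E'$ has a derivation in $D_m$ from $E$
in which every live leaf has a cut. As $D_m$ is minimal, some element $s_r$ of
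the spine is a generator of it. Onto each leaf which is not live, graft a tree
in $D_m$ with $s_r$ at every leaf, equipped with its greatest section. This
leaves the cuts intact and creates no live leaves. Every $y_\ell$ now lies
below an element of the spine, so condition (2) of the proposition holds too.
\end{proof}

\subsection{Rich covers can be moved to the bottom}\label{last}

The covers of Corollary \ref{high} need not start at the least element of
$D_n$, so Lemma \ref{poor} does not yet apply. To remedy this we turn a whole
derivation into a single element of a function space.

\begin{lem}\label{subtrees}
The subtrees of a finite tree, ordered by reverse inclusion, form a domain
$B\in\C$. Two subtrees are compatible when they intersect, and their meet is
then their union.
\end{lem}

\begin{proof}
Only membership of $\C$ needs proof. Deleting an edge splits the tree into two
\emph{halves}. The domain $[\OO\to\OO]$ consists of a least element and two
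incompatible atoms. So a finite power of it may be identified with the poset
of those sets $c$ of halves which contain at most one half for each edge.

Let $c^\circ$ consist of the halves $H$ such that every half containing $H$
belongs to $c$. Then $c\mapsto c^\circ$ is a stable idempotent. Any two members
of $c^\circ$ intersect, since otherwise $c$ would contain both halves for some
edge.

Recall that pairwise intersecting subtrees have a common node. Hence the
intersection $S$ of the members of $c^\circ$ is a subtree. If a half $H$
contains $S$, then for the same reason its complement misses some member of
$c^\circ$, and so $H\in c^\circ$. Thus the map sending a subtree to the set of
halves containing it is an order isomorphism from $B$ onto the image of the
idempotent.
\end{proof}

\begin{prop}\label{bottom}
Some domain $T\in\C$ has a rich pair $(\bot,y)$ with $y\ne\bot$.
\end{prop}

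\begin{proof}
Take $N$ as in Lemma \ref{ramsey} for $n=0$, and fix a cover
$(x,y)\in E_{0^+}$. It has a derivation in $A$ from $E_{N^+}$, with section
$u$, in which each live leaf has a cut with vertex below $s_N$. Let $B$ be the
domain of subtrees of its tree.

The map $S\mapsto z(S)$ is a stable map $z\colon B\to A$, because the edges of
a union of two intersecting subtrees are the edges of the two subtrees. A map
$w\sle z$ satisfies $w(S)=w(\{t\})\wedge z(S)$ for $t\in S$. By
\eqref{transport}, this formula identifies the lattice of sections with the
lattice of maps below $z$ in $[B\to A]$.

Let $g$ and $g'$ be the least sections with root values $x$ and $y$
respectively. By Lemma \ref{least} and \eqref{transport} we have
$u\wedge g'=g$. Put
\[
T=\up g\subseteq[B\to A].
\]
Then $T\in\C$, its least element is $g$, and it contains every section with
root value $x$ or $y$. We will show that $(g,g')$ is rich in $T$.

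Since $(g,g')\sle(u,z)$, it is enough to show that $(u,z)$ is rich. For a live
leaf $\ell$ let $v^\sigma$ be the sections given by Lemma \ref{cut}. The join
of $u$ and the sections $v^{y_\ell}$, one for each live leaf, equals $y_\ell$
at every leaf and so is $z$. By Lemma \ref{poor} it is thus enough to show,
for each live leaf $\ell$, that
\begin{equation}\label{goal}
(u\wedge v^{y_\ell},\,v^{y_\ell})=(v^{u_\ell},\,v^{y_\ell})
\quad\text{is rich in }T.
\end{equation}

Fix $\ell$, and let $\sigma$ range over the elements with
$s_N\le\sigma\le y_\ell$. For $q\ge\sigma$ in $A$, let $v^{\sigma,q}\colon B\to A$
agree with $v^\sigma$ except at the maximal element $\{\ell\}$ of $B$, where it
takes the value $q$. This map is stable, it is compact when $q$ is, and
$v^{\sigma,\sigma}=v^\sigma$. These maps have the following properties.
\begin{enumerate}
\item[(a)] If $q\le q'$ and $\sigma=\sigma'\wedge q$, then
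$v^{\sigma,q}\sle v^{\sigma',q'}$. In particular $v^{\sigma,q}\in T$.
\item[(b)] If $v^{\sigma,q}$ and $v^{\sigma',q'}$ are compatible, then their
meet is $v^{\sigma\wedge\sigma',\,q\wedge q'}$.
\item[(c)] If $q$ is a mub of compact elements $q_1,q_2\ge s_N$, then
$v^{\sigma,q}$ is a mub of the two maps $v^{\sigma\wedge q_i,\,q_i}$.
\end{enumerate}

For (a), the only condition not implied by $v^\sigma\sle v^{\sigma'}$ and
$q\le q'$ is that $\sigma\wedge z(S)=q\wedge\sigma'\wedge z(S)$ for
$S\supsetneq\{\ell\}$, which is clear. Property (b) follows from Lemma
\ref{cut}(2). For (c), let $h\sle v^{\sigma,q}$ be above the two maps, so that
$h(\{\ell\})=q$. Then $h\wedge v^\sigma$ is a section above $v^{s_N}$ with
component $\sigma$ at $\ell$. By Lemma \ref{cut}(3) it equals $v^\sigma$, and
hence $h=v^{\sigma,q}$.

Let $R$ be the set of pairs $(p,q)$ in $D_N$ such that
\[
(v^{\sigma\wedge p,\,p},\ v^{\sigma,q})\quad\text{is rich in $T$ for every }
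\sigma\le q .
\]
It contains the constant pairs. It is downward closed, for if
$\sigma\le q'\le q$ then (a) and (b) give
\[
(v^{\sigma\wedge p,\,p\wedge q'},\ v^{\sigma,q'})
\sle(v^{\sigma\wedge p,\,p},\ v^{\sigma,q}).
\]
It is also closed under mubs. Indeed, if $q$ is a mub of $q_1$ and $q_2$, then
by (b) and (c) the pair attached to $(p,q)$ and $\sigma$ is a mub of the pairs
attached to $(p\wedge q_i,q_i)$ and $\sigma\wedge q_i$.

Now choose $n\ge N^+$ with $y_\ell\le s_n$. We claim that
$E_{n^+}\subseteq R$. For each $\sigma$ the assignment
$\iota(q)=v^{\sigma,q}$ is a stable map $D_n\to T$, and evaluation at
$\{\ell\}$ recovers $q$. Any element of $T$ lying between two elements of its
image belongs to its image. Composition with $\iota$ is therefore a monotone
map $[A\to D_n]\to[A\to T]$ which preserves mubs of pairs of maps. It also
sends step functions to step functions. It follows that $\iota$ sends rich
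pairs to rich pairs. For $(p,q)\in E_{n^+}$ we have $\sigma\wedge p=\sigma$, so
the claim follows from Corollary \ref{high}.

By \eqref{recur} in $D_N$, the set $R$ now contains $E_{N^+}$, and in
particular it contains $(u_\ell,y_\ell)$. Taking $\sigma=y_\ell$ gives
\eqref{goal}.
\end{proof}

\subsection{The main theorem}

Proposition \ref{bottom} contradicts Lemma \ref{poor}. The assumption that
$\C$ contains a minimal domain is therefore false, and the characterization
follows.

\begin{thm}\label{main}
For an $\omega$-algebraic meet cpo $D$, the following conditions are
equivalent:
\begin{enumerate}
\item $D$ is stable bifinite;
\item every meet cpo built from $D$ by finite products and stable function
spaces is $\omega$-algebraic;
\item $D$ belongs to a cartesian closed full subcategory of the category of
$\omega$-algebraic meet cpos and stable maps.
\end{enumerate}
In particular, the stable bifinite domains form the largest such subcategory.
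\end{thm}

\begin{proof}
Stable bifinite domains are $\omega$-algebraic and are closed under finite
products and stable function spaces \cite{Amadio,AC}, which gives
$(1)\Rightarrow(2)$. For $(2)\Rightarrow(3)$ take the full subcategory on the
meet cpos built from $D$.

Assume (3). We may suppose that $D$ has more than one element, so that it lies
in a class $\C$ as in Lemma \ref{class}. We have shown that $\C$ contains no
minimal domain. By Corollary \ref{minimal}, every finitely generated closed
subset of $K(D)$ is finite. Enumerate $K(D)$, and let $p_n\sle\id$ be the
idempotent determined by the closure of its first $n$ elements. The $p_n$ form
an increasing sequence of stable maps with finite image, and their join is the
identity. Hence $D$ is stable bifinite.
\end{proof}

\end{document}
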